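\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{define}[thm]{Definition}
\def\C{\mathbb C}\def\R{\mathbb R}\def\F{\mathbb F}\def\E{\mathbb E}
\def\bx{\mathbf x}\def\ba{\mathbf a}\def\bw{\mathbf w}\def\bu{\mathbf u}\def\bt{\mathbf t}
\def\poly{\mathsf{poly}}\def\GL{\mathrm{GL}}\def\Aff{\mathrm{Aff}}
\def\tr{\mathrm{tr}}\def\rk{\mathrm{rk}}\def\Lie{\mathrm{Lie}}

\begin{document}
\title{Testing Equivalence of Polynomials under Arbitrary Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an algebraic group of invertible affine maps of $\C^n$. We are given black boxes for two polynomials $f,g$ of degree at most $d$, and ask whether $f\circ A\equiv g$ for some $A\in G$. Dvir, Oliveira and Shpilka solved this problem in randomized polynomial time for the group of shifts. We determine all the groups for which a polynomial-time algorithm exists.

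Let $D$ be the largest dimension of a composition factor of $G$ on the polynomials of degree at most $d$. We show that the number of queries needed is polynomially related to $D$, up to factors $\poly(n,d)$. This holds for all $d$ when $G$ is connected, and for $d\ge n^{O(1)}$ in general. It leads to a dichotomy: a family of groups either has an algorithm that runs in polynomial time in the algebraic model, or requires superpolynomially many queries. The tractable groups include all triangular groups. For the full affine group and $d\ge n$, the number of queries is $(d/n)^{n/2}$ up to a factor $2^{O(n)}d^{O(1)}$.
\end{abstract}

\section{Introduction}

This paper is about the following problem, which we call \emph{$G$-equivalence testing}. Fix a Zariski closed subgroup $G$ of the group $\Aff_n$ of invertible affine maps of $\C^n$. Given black boxes for $f,g\in\C[x_1,\dots,x_n]$ and a bound $d\ge1$ on their degrees, find $A\in G$ with $f\circ A\equiv g$, or report that there is none.

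For the trivial group this is Polynomial Identity Testing (PIT). For $G=\Aff_n$ it is the polynomial equivalence problem. Grigoriev \cite{Gri97} treated shifts of densely represented polynomials, and also discussed more general groups. Dvir, Oliveira and Shpilka \cite{DOS14} showed that for shifts $\poly(n,d)$ time suffices, although $f$ and $g$ may have exponentially many monomials. Bl\"aser, Rao and Sarma \cite{BRS17} did the same for scalings over $\R$.

These results leave a basic question. For which groups can we compare two polynomials without, in effect, learning them? We answer it for all algebraic groups, connected or not. The answer is governed by the largest irreducible piece of the space of polynomials, and not by the size of the group or of that space.

\subsection{Queries and composition factors}

Let $Q(G,d)$ be the least worst-case number of evaluations with which a randomized algorithm decides $G$-equivalence with error at most $1/3$. Answers are exact. Computation is free, and may be any measurable function of the answers and the random choices.

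Let $P_d$ be the space of polynomials of degree at most $d$. Let $D(G,d)$ be the largest dimension of a composition factor of $P_d$ as a $G$-module. For shifts, for scalings and for all triangular groups, $D(G,d)=1$.

Write $G=N\rtimes L$, where $N$ is the unipotent radical and $L$ is reductive. The \emph{semisimple rank} of $G$ is the rank of $S=[L^\circ,L^\circ]$, where $L^\circ$ is the identity component of $L$.

\begin{define}
$G$ is \emph{centrally connected} if every connected component of $L$ contains a central element of $L$. We let $J(G)$ be the least index in $G$ of a closed centrally connected subgroup.
\end{define}

Connected groups and triangular groups have $J(G)=1$. For a finite group, $J(G)$ is the least index of an abelian subgroup.

\subsection{Formal statement of our results}

\begin{thm}[Main theorem]\label{thm:main}
There is an absolute constant $C$ such that the following hold for every closed $G\le\Aff_n$ and every $d$, with $D=D(G,d)$.
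\begin{enumerate}[(i)]
\item If $D>\dim G$, then $Q(G,d)>\sqrt D/10$.
\item $Q(G,d)\le\poly(n,d)\cdot J(G)\cdot D$.
\item If $d\ge n^C$, then $J(G)\le D^9$.
\end{enumerate}
In particular, $Q(G,d)\le\poly(n,d)\,D$ for connected $G$, and $Q(G,d)\le\poly(n,d)\,D^{10}$ for all $G$ when $d\ge n^C$. The polynomials do not depend on $G$.
\end{thm}

Part (iii) relies on the classification of finite simple groups. Parts (i) and (ii) do not.

We measure running time in the algebraic model. Arithmetic operations, zero tests and root extractions in $\C$ have unit cost. A root extraction returns a root of a densely given univariate polynomial, or an $e$-th root of a number, or a primitive $e$-th root of unity, with $e$ in binary. Some such operation is needed already to scale $x^e$ to $cx^e$. The group is part of the input, through the \emph{standard description} of Section~\ref{sec:prelim}.

\begin{thm}[Polynomial time]\label{thm:time}
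Fix $r$. For centrally connected groups of semisimple rank at most $r$, there is a randomized algorithm for $G$-equivalence testing with error $\epsilon$ that makes $\poly(n,d,\log(1/\epsilon))$ queries. Its running time is polynomial in these parameters and in the size of the description of $G$. It uses randomness only for PIT.
\end{thm}

The case $r=0$ covers, for example, all substitutions $\bx\mapsto T\bx+\mathbf b$ with $T$ invertible and upper triangular. For unipotent groups the algorithm extracts no roots and works over every field of characteristic zero. There is also a version in the bit model.

\begin{thm}[Finite fields]\label{thm:ff}
Let $G$ be a group of triangular affine maps of $\F_q^n$, given by $k$ generators. Assume that $f$ and $g$ can be evaluated over extensions of $\F_q$. Then $G$-equivalence can be tested in randomized time $\poly(n,d,q,k)$, using randomness only for PIT.
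\end{thm}

Together, Theorems~\ref{thm:main} and~\ref{thm:time} classify the tractable groups.

\begin{cor}[Dichotomy]\label{cor:dich}
Let $\mathcal G$ be a family of closed groups $G\le\Aff_n$, where $n$ may vary. Suppose that the semisimple ranks are bounded and that $J(G)\le\poly(n)$ on $\mathcal G$. Then equivalence can be tested in randomized polynomial time, given a standard description of a centrally connected subgroup of polynomial index and its coset representatives. If either condition fails, then $Q(G,d)$ is not bounded by any polynomial in $n$ and $d$.
\end{cor}

Thus a connected family is tractable exactly when its semisimple rank is bounded. A finite family is tractable exactly when it has abelian subgroups of polynomial index. Solvability is not enough: the permutation group $S_3^k$ on $3k$ variables needs $2^{\Omega(k)}$ queries in degree $k$.

For the general equivalence problem, the square root in (i) gives the right exponent.

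\begin{thm}[The full group]\label{thm:full}
For every $G$ we have $Q(G,d)\le2(n^2+n+1)\binom{d+\lceil n/2\rceil}{d}$. For $G=\GL_n$ or $G=\Aff_n$, and $d\ge n\ge4$,
\[
\tfrac1{10}(d/n)^{(n-1)/2}\le Q(G,d)\le2^{O(n)}(d/n)^{(n+1)/2}.
\]
\end{thm}

Our lower bounds concern arbitrary black boxes with a degree bound. This is the setting of the randomized algorithm of \cite{DOS14}. The bounds do not exclude algorithms whose running time also depends on the circuit size of $f$ and $g$.

\subsection{Overview of the algorithm}

The algorithm keeps a coset $AH$ that contains all solutions. Suppose that some of the differences $f\circ A-g$ and $g\circ h-g$, for $h\in H$, are nonzero. These differences generate a $G$-module $M$, whose dimension may be exponential.

We find an irreducible quotient $U$ of $M$ on which we can compute cheaply. A general coefficient of a black-box polynomial is out of reach, but a leading coefficient can be read from one univariate restriction. If the monomial order is compatible with a Borel subgroup, the leading coefficient is a highest weight vector in the dual of $M$. Its translates give $U$.

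The group $H$ acts on $U$ by affine maps, and every solution must send one known point to the origin. This cuts $H$ down to a proper subgroup. B\'ezout's inequality limits the number of rounds.

For the lower bound, we hide a random element of a compact subgroup in a Gaussian vector of a large irreducible module. For (iii), we show that a finite linear group with no large irreducible constituent in low degree is almost abelian. The difficulty there is that some irreducible representations may first occur in exponentially large degree.

\subsection{Related work}

The closest works are \cite{DOS14} and \cite{BRS17}. The algorithm of \cite{DOS14} descends through homogeneous components, and its authors compare it with the stabilizer chains of Sims \cite{Ser03}. Our descent follows this pattern, with a filtration that is discovered during the run. Bl\"aser, Dutta, Dutta and Jindal \cite{BDDJ26} recently gave a deterministic shift test for sparse polynomials of exponential degree. That result is incomparable with ours.

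For explicitly given vectors, descent through layers is used for solvable matrix groups by Luks \cite{Luk92}, and orbit problems for tori are solved in \cite{BDMWW21}. General polynomial equivalence is already hard for graph isomorphism in degree three \cite{AS06}; see \cite{GQ23} for its relation to tensor isomorphism. Kayal \cite{Kay12} gave equivalence tests in which one polynomial is the determinant or the permanent, and many other fixed families have followed; see \cite{Dew26}. Theorem~\ref{thm:full} shows that no such test exists when both polynomials are arbitrary black boxes. We know of no earlier superpolynomial query lower bound for this problem.

Isolating a monomial by weights goes back to \cite{MVV87,KS01}, and the dimension count in Theorem~\ref{thm:full} is that of \cite{HS80}. Section~\ref{sec:finite} uses Frobenius's proof of Jordan's theorem, and a reduction to primitive groups in the spirit of Green \cite{Gre20}. Every irreducible representation of a finite linear group $\Gamma$ is known to occur in degree at most $|\Gamma|$ \cite{KT23}, but we need degree $\poly(n)$.

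\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and bounds chains of subgroups. Section~\ref{sec:lead} constructs the quotient $U$. Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:finite} proves Theorem~\ref{thm:main}(iii) and the dichotomy.

\section{Preliminaries}\label{sec:prelim}

Put $m=n+1$. Homogenization identifies $P_d$ with the space $W$ of forms of degree $d$ in $m$ variables, and embeds $\Aff_n$ in $\GL_m$. By univariate interpolation, one query to the homogenization costs at most $d+1$ queries to the polynomial. Through Section~\ref{sec:alg} we work in $W$. Groups act on the right, since $(p\circ h)\circ h'=p\circ(hh')$. We write $X^\nu=\nu^{-1}X\nu$.

A centrally connected group has the form $G=N\rtimes(SZ)$, where $Z$ is diagonalizable and commutes with $S$. Let $B_S$ be a Borel subgroup of $S$ with maximal torus $T_S$. The group $B=NB_SZ$ has a unipotent normal subgroup with the diagonalizable complement $T_SZ$. Hence, in a suitable basis of $\C^m$, $B$ is upper triangular and $T_SZ$ is diagonal. Note that $G=SB$.

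A \emph{standard description} of $G$ consists of such a basis and the following data:
\begin{itemize}
\item a basis of $\Lie(N)$;
\item Chevalley generators $e_i,f_i$ of $\Lie(S)$ for $(B_S,T_S)$, with the integer diagonal matrices $[e_i,f_i]$;
\item integer vectors $\ba$ such that $Z$ is cut out of the diagonal group by the equations $\prod_i\delta_i^{a_i}=1$.
\end{itemize}

Call a subgroup of $\GL_m$ \emph{$d$-closed} if it is the zero set in $\GL_m$ of polynomials of degree at most $d$ in the matrix entries. Put $\Lambda=(m^2+1)(1+\lfloor m^2\log_2d\rfloor)$.

\begin{lem}\label{lem:chain}
A strictly monotone chain of $d$-closed subgroups has at most $\Lambda$ members.
\end{lem}
\begin{proof}
By B\'ezout's inequality \cite{Hei83}, each member has at most $d^{m^2}$ components. A proper closed subgroup of the same dimension has at most half as many components. So each dimension occurs at most $1+\lfloor m^2\log_2d\rfloor$ times.
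\end{proof}

A list $\gamma_1,\dots,\gamma_\ell\in H$ is a \emph{generating list} for $H$ if every $h\in H$ acts on $W$ as an affine combination of elements of $\langle\gamma_1,\dots,\gamma_\ell\rangle$. Generators of a Zariski dense subgroup have this property.

\begin{lem}\label{lem:gen}
Every $H\le\GL_m$ has a generating list of length at most $\Lambda$.
\end{lem}
\begin{proof}
For a subgroup $\Delta$, let $\Delta^\sharp$ be the set of invertible matrices that act on $W$ as affine combinations of elements of $\Delta$. It is cut out by equations of degree $d$ and is closed under products. A Zariski closed submonoid of $\GL_m$ is a group, so $\Delta^\sharp$ is a $d$-closed subgroup. Start from $\Delta=1$, and keep adjoining an element of $H\setminus\Delta^\sharp$ while there is one. Lemma~\ref{lem:chain} bounds the number of steps.
\end{proof}

\section{Leading Components of Black-Box Polynomials}\label{sec:lead}

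The $\bw$-weight of the monomial $\bx^\ba$ is $\langle\bw,\ba\rangle$. For positive integer weights, write
\[
p(\zeta^{w_1}x_1,\dots,\zeta^{w_m}x_m)=\sum_e\zeta^e\,p^{[e]}(\bx).
\]
Interpolation in $\zeta$ evaluates every $p^{[e]}$ at a point with $1+d\max_iw_i$ queries to $p$.

Random weights would isolate a monomial. We use local search instead, so that randomness is needed only for PIT.

\begin{lem}[Isolation]\label{lem:iso}
Let $p_1,\dots,p_\ell\in W$ be black boxes, not all zero. With $\ell\cdot\poly(m,d)$ operations and identity tests we can find integers $8md\ge w_1>\dots>w_m>0$ and a monomial $\bx^\ba$ with the following property. It occurs in some $p_j$, and every other monomial occurring in any $p_j$ has smaller $\bw$-weight.
\end{lem}
\begin{proof}
Let $\Phi(\bw)$ be the largest weight of a monomial that occurs. We compute it by testing the polynomials $p_j^{[e]}$ for zero. Put $w^0_i=6d(m+1-i)$, and for integer vectors $\bu$ put
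\[
\Psi(\bu)=4\Phi(\bw^0+\bu)-\|\bu\|_2^2 .
\]
Start from $\bu=0$, and change one coordinate by $\pm1$ as long as this increases $\Psi$. We have $\Psi(\bu)-\Psi(0)\le4d\|\bu\|_\infty-\|\bu\|_\infty^2\le4d^2$. So the search makes at most $4d^2$ moves and keeps $\|\bu\|_\infty\le4d$. All weights that it tries are positive and at most $11md$.

At the end put $\bw=\bw^0+\bu$, and let $\bx^\ba$ be any occurring monomial of largest weight. Changing $w_i$ by $\pm1$ gives a value of $\Phi$ that is at least $\Phi(\bw)\pm a_i$. Local optimality therefore gives $\pm4a_i\mp2u_i-1\le0$. As $4a_i-2u_i$ is even, it is zero. Thus $\ba=\bu/2$ is unique. Since $0\le u_i\le2d$, the weights are strictly decreasing and at most $8md$.
\end{proof}

Put $e=\langle\bw,\ba\rangle$. Let $\mathcal F$ be the span of $\bx^\ba$ and all monomials of weight less than $e$. For $p\in\mathcal F$, the coefficient of $\bx^\ba$ is
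\[
\lambda(p)=p^{[e]}(1,\dots,1),
\]
which costs $\poly(m,d)$ queries. An upper triangular matrix $b$ replaces $x_i$ by $b_{ii}x_i$ plus variables of smaller weight. So it preserves $\mathcal F$, and
\begin{equation}\label{eq:eigen}
\lambda(p\circ b)=\chi(b)\lambda(p)\quad(p\in\mathcal F),\qquad\text{where }\chi(b)=\prod_ib_{ii}^{a_i}.
\end{equation}

Now let $G$ be centrally connected. Call a finite set $\Omega\subset S$ \emph{sufficient} for $p_1,\dots,p_\ell$ if every monomial that occurs in some $p_j\circ\sigma$ with $\sigma\in S$ already occurs in some $p_j\circ\sigma$ with $\sigma\in\Omega$. Since $S$ is irreducible, a single random element, drawn from a density on $S$, is sufficient with probability one.

\begin{lem}[A cheap quotient]\label{lem:quot}
Let $M$ be the $G$-module generated by $p_1,\dots,p_\ell$, not all zero, and let $\Omega$ be sufficient. With $\ell|\Omega|\poly(m,d)$ queries and identity tests we can find a surjective $G$-map $\pi:M\to U$ such that:
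\begin{enumerate}[(a)]
\item $U$ is irreducible under $S$, the group $N$ acts trivially on it, and $Z$ acts by a known monomial character $\chi$;
\item for every $p\in M$, the vector $\pi(p)$ is determined by $\poly(m,d)\cdot\dim U$ queries to $p$.
\end{enumerate}
In particular $\dim U\le D(G,d)$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:iso} to the polynomials $p_j\circ\sigma$ with $\sigma\in\Omega$. Then $p_j\circ\sigma\in\mathcal F$ for all $\sigma\in S$. Since $G=SB$ and $B$ preserves $\mathcal F$, we get $M\subseteq\mathcal F$. Moreover $\lambda$ is nonzero on $M$.

Let $U$ be the space of regular functions $\varphi$ on $G$ with $\varphi(\sigma b)=\chi(b)\varphi(\sigma)$ for all $\sigma\in G$ and $b\in B$. The group acts by $(\varphi\cdot h)(\sigma)=\varphi(h\sigma)$. Define
\[
\pi(p)(\sigma)=\lambda(p\circ\sigma).
\]
By \eqref{eq:eigen}, $\pi$ is a nonzero $G$-map from $M$ to $U$.

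Restriction to $S$ embeds $U$ in the module induced from the character $\chi$ of $B_S$. By the Borel--Weil theorem, that module is zero or irreducible. So $U$ is irreducible under $S$, and $\pi$ is onto. The group $N$ acts trivially because it is normal and $\chi(N)=1$. The group $Z$ acts by $\chi$ because it commutes with $S$.

Finally, there are $\dim U$ points of $S$, depending only on $\chi$, whose values determine any $\varphi\in U$. Each value of $\pi(p)$ is one evaluation of $\lambda$.
\end{proof}

\section{Testing Equivalence under a Group}\label{sec:alg}

\subsection{Formal description and proof of correctness}

Let $G$ be centrally connected.

\paragraph{Algorithm 1.} Set $A\gets1$ and $H\gets G$, and repeat the following round.
\begin{enumerate}
\item Choose a generating list $\gamma_1,\dots,\gamma_\ell$ for $H$. Put $p_0=f\circ A-g$ and $p_j=g\circ\gamma_j-g$.
\item If all the $p_j$ are zero, return $A$.
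\item Apply Lemma~\ref{lem:quot} to $p_0,\dots,p_\ell$, obtaining $\pi:M\to U$. Compute $v=\pi(p_0)$ and all $\pi(p_j)$. For $h\in H$ and $z\in U$ define
\[
c(h)=\pi(g\circ h-g),\qquad z*h=z\cdot h+c(h).
\]
\item Find $h\in H$ with $v*h=0$. If there is none, return FAIL.
\item Set $A\gets Ah$ and $H\gets\{h'\in H:c(h')=0\}$.
\end{enumerate}

\begin{lem}\label{lem:correct}
In each round, $*$ is a well-defined action of $H$ that is determined by the values $\pi(p_j)$. The algorithm is correct and stops within $\Lambda+1$ rounds.
\end{lem}
\begin{proof}
We have the identity
\begin{equation}\label{eq:cocycle}
g\circ(hh')-g=(g\circ h-g)\circ h'+(g\circ h'-g).
\end{equation}
It shows that $g\circ h-g\in M$ for $h\in\langle\gamma_1,\dots,\gamma_\ell\rangle$, and it determines $c(h)$ for these $h$. Both facts extend to affine combinations, and so to all of $H$. Applying $\pi$ to \eqref{eq:cocycle} gives $c(hh')=c(h)\cdot h'+c(h')$, so $*$ is an action.

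We claim that after $i$ rounds there are $G$-submodules $W=M_0\supseteq\dots\supseteq M_i$ with
\begin{equation}\label{eq:inv}
f\circ A-g\in M_i,\qquad H=\{h\in G:g\circ h-g\in M_i\}.
\end{equation}
This is clear for $i=0$. If it holds for $i$, then $M\subseteq M_i$, and we set $M_{i+1}=\ker\pi$. For $h\in H$,
\[
f\circ(Ah)-g=p_0\circ h+(g\circ h-g)\in M,\qquad\pi\big(f\circ(Ah)-g\big)=v*h .
\]
So Steps 4 and 5 give \eqref{eq:inv} for $i+1$.

Suppose that $f\circ(Ah)=g$ with $h\in G$. Then $g\circ h-g=-p_0\circ h\in M_i$, so $h\in H$, and $v*h=0$. Hence the algorithm does not fail when a solution exists. If it returns $A$, then $p_0=0$, so $A$ is a solution.

If $c$ vanishes on $H$, then $v\ne0$, because $\pi$ is onto. In that case $v*h=v\cdot h\neq0$ for all $h$, and the algorithm stops. So $H$ shrinks in every completed round. After $i$ rounds, $H$ is the intersection of $G$ with the $d$-closed group
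\[
\{h\in\GL_m:\ M_j\circ h\subseteq M_j\text{ and }g\circ h-g\in M_j\text{ for all }j\le i\}.
\]
These groups then form a strictly decreasing chain, and Lemma~\ref{lem:chain} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
First let $G$ be centrally connected. Use Lemma~\ref{lem:gen} in Step 1 and one random element for $\Omega$. Perform each identity test at a Gaussian random point. Only Steps 2 and 3 make queries, and they make $\poly(m,d)\,D$ of them in each round. All choices are made from semialgebraic families, so they can be made measurably. The error probability is zero.

In general, let $G_1$ be a centrally connected subgroup of index $J(G)$. For each coset $\tau G_1$, test $f\circ\tau$ and $g$ for $G_1$-equivalence. Since $D(G_1,d)\le D(G,d)$, the bound follows.
\end{proof}

\subsection{Implementation in polynomial time}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
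Constants in this proof may depend on $r$. We use induction on $\dim S$.

\paragraph{Fixed data.} Let $\widetilde S$ be the simply connected cover of $S$. There are finitely many possibilities for it, and for each we fix the following data.

First, the one-parameter groups of the $e_i$ and $f_i$ generate $\widetilde S$. So for some constant $k$ and some $Y_1,\dots,Y_k\in\{e_i,f_i\}$, the map
\[
\sigma(\bt)=\exp(t_1Y_1)\cdots\exp(t_kY_k)
\]
is onto $\widetilde S$. For $p\in W$, the polynomial $p\circ\sigma(\bt)$ has degree at most $md$ in each $t_i$. By interpolation, the set $\Omega=\sigma(\{0,\dots,md\}^k)$ is sufficient for every list. It has polynomial size.

Second, $\widetilde S$ has finitely many conjugacy classes of maximal proper closed connected subgroups \cite{Dyn52}. Fix a representative $P$ of each, together with its equations. Choose it so that a Borel subgroup of $P$ and its maximal torus lie in the preimages of $B_S$ and $T_S$. Also fix a Levi decomposition of $P$, expressed in the generators $e_i,f_i$ and the coroots.

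Put $R=NZ$, which is normal in $G$. Then $PR$ is centrally connected. Its semisimple part has rank at most $r$ and dimension less than $\dim S$. Its standard description, in the same basis, is obtained from that of $G$ by matrix arithmetic and integer linear algebra.

\paragraph{Steps 1--3.} Throughout the run we keep $H$ in the form
\[
H=N_H\rtimes(SZ_H)^\nu,\qquad N_H\le N,\quad Z_H\le Z,\quad\nu\in N .
\]
We store a basis of $\Lie(N_H)$, integer equations for $Z_H$, and $\nu$. A Smith normal form \cite{KB79} writes $Z_H$ as a product of finite cyclic groups and copies of $\C^*$. Take a primitive root of unity in each cyclic factor and the number $2$ in each copy of $\C^*$. These elements generate a dense subgroup of $Z_H$. Add the matrices $\exp e_i$ and $\exp f_i$, and conjugate everything by $\nu$. Together with the exponentials of the basis of $\Lie(N_H)$, this is a generating list of length $\poly(m)$.

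We record an element of $U$ by its values on $\Omega$, which determine it. Choose $j$ with $\pi(p_j)\ne0$. The vectors $\pi(p_j\circ\sigma)$ with $\sigma\in\Omega$ span $U$, and we select a basis among them. The vectors $\pi(p_j\circ\sigma\sigma')$ with $\sigma,\sigma'\in\Omega$ then give, by interpolation, the matrix of $\sigma(\bt)$ on $U$. Its entries are polynomials in $\bt$.

\paragraph{Steps 4 and 5.} The reductive group $(SZ_H)^\nu$ acts on $U$ by affine maps, so it has a fixed point $z_0$. We find one by linear algebra.

The group $N_H$ acts by translations. Thus $X\mapsto c(\exp X)$ is linear on $\Lie(N_H)$, and we know it on a basis. Its image is invariant under $S$, so it is $U$ or $0$.

\emph{Case 1: the image is $U$.} Solve linear equations to find $\nu_1,\nu_2\in N_H$ with $c(\nu_1)=-v$ and $c(\nu_2)=-z_0$. Take $h=\nu_1$. Let $N'$ be the kernel of $c$ on $N_H$, which is normal in $H$. The stabilizer of $z_0$ is $N'\rtimes(SZ_H)^\nu$, and $z_0*\nu_2=0$. So the new group, which is the stabilizer of $0$, is $N'\rtimes(SZ_H)^{\nu\nu_2}$.

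In the remaining cases the image is $0$, so $z*h=z_0+(z-z_0)\cdot h$. We must solve $y\cdot h=y'$, where $y=v-z_0$ and $y'=-z_0$. If $y'=0$, then $c=0$ and we fail, as in Lemma~\ref{lem:correct}. If $y=0\ne y'$, we also fail. So assume that both are nonzero.

\emph{Case 2: $\dim U=1$.} Here $S$ acts trivially, and the equation is $\chi(\delta)=y'/y$ for $\delta\in Z_H$. This is a system of binomial equations. A Smith normal form, repeated squaring and radicals decide it and produce a solution. Take $h=\delta^\nu$, and replace $Z_H$ by $Z_H\cap\ker\chi$. This adds one equation, with exponents at most $d$.

\emph{Case 3: $\dim U>1$.} We leave the loop and recurse. Every solution $Ah$ of the original problem has $h\in\sigma R$ for some $\sigma$ in
\[
\Theta=\{\sigma\in\widetilde S:\ y\cdot\sigma\in\C y'\}.
\]
The stabilizer $S_y$ of the line $\C y$ is proper, because $U$ is irreducible. The set $\Theta$ is empty or a right coset of $S_y$. Its preimage in $\C^k$ is cut out by equations of polynomial degree. Since $k$ is constant, B\'ezout's inequality shows that $\Theta$ has polynomially many connected components.

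Compute $\Lie(S_y)$ by linear algebra. Find a fixed subgroup $P$ and an element $a\in\widetilde S$ with $a^{-1}\Lie(S_y)a\subseteq\Lie(P)$. Then repeatedly find
\[
\sigma_i\in\Theta\setminus\bigcup_{j<i}aPa^{-1}\sigma_j
\]
until no such element exists. The component $S_y^\circ\sigma_j$ lies in $aPa^{-1}\sigma_j$, so there are polynomially many steps.

Each of these searches is a system of polynomial equations and inequations, of polynomial size, in $k$ variables. Quantifier elimination over $\C$ in a bounded number of variables takes polynomially many operations \cite{FGM90}. With univariate root extraction, it finds a solution one coordinate at a time.

Now every solution lies in some set $Aa(PR)a^{-1}\sigma_i$, and these sets are contained in $G$. So it suffices to test, for each $i$, whether $f\circ(Aa)$ and $g\circ(\sigma_i^{-1}a)$ are $PR$-equivalent. The induction hypothesis applies.

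\paragraph{Running time.} There are at most $\Lambda+1$ rounds and polynomially many recursive calls, and the depth is at most $\dim S$. The number of queries does not depend on the bit length of the description.

The only randomized steps are identity tests for linear combinations of polynomially many linear substitutions of $f$ and $g$. We perform them by the Schwartz--Zippel lemma, with a union bound, and stop if the time bound is exceeded. Any hitting set for these polynomials would serve as well. If $G$ is unipotent, every round ends the run or falls under Case 1, so only field operations are used.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}]
Lemma~\ref{lem:iso} and equation \eqref{eq:eigen} hold over $\F_q$, if we interpolate and test identities in an extension of size $\poly(m,d,q)$. Since $G$ is triangular, we may take $U=\F_q$ and $\pi=\lambda$. The proof of correctness in Lemma~\ref{lem:correct} is unchanged, and there are at most $1+\log_2|G|$ rounds.

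Now $H$ acts on only $q$ points. We enumerate orbits for Step 4 and use Schreier generators for Step 5. To keep the lists short, order the matrix positions by their distance from the diagonal. The triangular matrices that agree with the identity in an initial segment of positions form a subgroup. These subgroups form a chain with indices at most $q$. Sifting through this chain, as in Sims's method \cite{Ser03}, reduces any list to at most $m^2q$ generators.
\end{proof}

\section{Lower Bounds on the Number of Queries}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The group $N$ acts trivially on every composition factor, and $L$ acts completely reducibly. So $P_d$ contains an irreducible $L$-submodule $U$ of dimension $D$. A maximal compact subgroup $K$ of $L$ is Zariski dense in $L$, so it acts irreducibly on $U$. Fix a $K$-invariant Hermitian inner product. For Haar random $k\in K$, Schur orthogonality gives
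\begin{equation}\label{eq:schur}
\E_k|\langle x\circ k,y\rangle|^2=\|x\|^2\|y\|^2/D\qquad(x,y\in U).
\end{equation}

Let $f$ be a standard complex Gaussian vector in $U$. In the YES distribution, $g=f\circ k$. In the NO distribution, $g$ is an independent Gaussian vector. Since $\dim G<D$, a NO pair is inequivalent with probability one.

It suffices to consider a deterministic algorithm that makes at most $q\le\sqrt D/10$ queries. We allow it to query arbitrary linear functionals on $U$. By padding and Gram--Schmidt, we may assume that it alternately obtains $\alpha_i=\langle f,u_i\rangle$ and $\beta_i=\langle g,v_i\rangle$ for $i=1,\dots,q$. Here $(u_i)$ and $(v_i)$ are orthonormal sequences, and each vector depends only on earlier answers.

Under NO, the answer vector $z=(\alpha,\beta)$ is a standard Gaussian in $\C^{2q}$. Let $p_0$ be its density.

Now fix $k$ in the YES distribution. Let $u_i,v_j$ be the queries made along the answer sequence $z$, and define
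\[
X_{ij}=\langle v_j\circ k^{-1},u_i\rangle,\qquad E=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad\Sigma=I+E .
\]
Given the earlier answers, the next answer has the law it would have if these queries had been fixed in advance. Multiplying the conditional densities shows that, on the set where $\Sigma$ is invertible, $z$ has a density $p_k$ with
\[
p_k(z)/p_0(z)=(\det\Sigma)^{-1}\exp\big(z^*(I-\Sigma^{-1})z\big).
\]
Put $p_k=0$ elsewhere.

Hadamard's inequality gives $\det\Sigma\le1$. Also $I-\Sigma^{-1}=E-E\Sigma^{-1}E$. If $\|X\|_F\le1/2$, then $\|\Sigma^{-1}\|\le2$, and the ratio is at least $1+z^*Ez-2\|Ez\|^2$. Therefore, for all $z$ and $k$,
\[
p_k(z)/p_0(z)\ge1-\Delta,\qquad\Delta=4\|X\|_F^2+|z^*Ez|+2\|Ez\|^2 .
\]
For fixed $z$, the queries do not depend on $k$. Equation \eqref{eq:schur} and the Cauchy--Schwarz inequality give
\[
\E_k\|X\|_F^2=\frac{q^2}D,\qquad
\E_k|z^*Ez|\le\frac{2\|\alpha\|\|\beta\|}{\sqrt D}\le\frac{\|z\|^2}{\sqrt D},\qquad
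\E_k\|Ez\|^2=\frac{q\|z\|^2}D .
\]
Under NO we have $\E\|z\|^2=2q$. Integrating over the set where the algorithm rejects, we obtain
\[
\Pr_{\rm YES}[\text{reject}]\ge\Pr_{\rm NO}[\text{reject}]-\frac{2q}{\sqrt D}-\frac{8q^2}D\ge\Pr_{\rm NO}[\text{reject}]-0.28 .
\]
An algorithm with error $1/3$ would need a gap of at least $1/3$.
\end{proof}

\begin{lem}\label{lem:rank}
If $G$ has semisimple rank $r\ge1$, then $D(G,d)\ge\binom{\lfloor d/r\rfloor+r}{r}$.
\end{lem}
\begin{proof}
Let $S_1,\dots,S_t$ be the simple factors of $S$, with ranks $r_1,\dots,r_t$, and put $e=\lfloor d/r\rfloor$. For each $j$, choose a linear form $\ell_j$ in $m$ variables that is a highest weight vector for $S$ and has nonzero weight on $S_j$. Then $\ell_1^{d-(t-1)e}\ell_2^e\cdots\ell_t^e\in W$ is a highest weight vector. Its weight $\mu$ is at least $e$ on some simple coroot of each $S_j$.

Grow a connected subdiagram of the Dynkin diagram from that coroot, one node at a time. Summing the nodes gives positive coroots of heights $1,\dots,r_j$ on which $\mu$ is at least $e$. By Weyl's dimension formula, the irreducible $S$-module of highest weight $\mu$ has dimension at least
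\[
\prod_j\prod_{i=1}^{r_j}(1+e/i)\ge\prod_{i=1}^r(1+e/i)=\binom{e+r}r.
\]
This module occurs in some composition factor of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Put $s=\lceil n/2\rceil$ and $\ell=n^2+n+1$. Choose Gaussian random affine maps $\xi_i,\eta_i:\C^s\to\C^n$ for $i\le\ell$. Interpolate all $f\circ\xi_i$ and $g\circ\eta_i$, using $2\ell\binom{d+s}d$ queries. Say that $A$ \emph{passes} $(\xi,\eta)$ if $f(\xi(y))=g(\eta(y'))$ whenever $\xi(y)=A\eta(y')$. Accept if some $A\in G$ passes all $\ell$ pairs.

A solution always passes. Suppose that $A$ is not a solution, and choose $x$ with $f(Ax)\ne g(x)$. Since $2s\ge n$, there is a pair for which $\xi$ and $A\eta$ meet transversally at $Ax$. Then $A$ fails on a Euclidean neighborhood of this pair. So the constructible set of pairs that $A$ passes has positive codimension. The $\ell$-tuples that $A$ passes have codimension at least $\ell>\dim G$. Their union over all non-solutions has measure zero, and the algorithm errs with probability zero.

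For $\GL_n$ and $\Aff_n$ we have $D=\binom{n+d-1}d\ge(d/n)^{n-1}$, and $D>n^2+n$ when $d\ge n\ge4$. The lower bound follows from Theorem~\ref{thm:main}(i). The upper bound follows from $\binom{d+s}s\le(4ed/n)^s$.
\end{proof}

\section{Disconnected Groups}\label{sec:finite}

In this section $c$ and $C$ denote positive absolute constants, which may change from line to line. We use the following results.
\begin{enumerate}[(F1)]
\item A finite group whose irreducible representations have dimension at most $b$ has an abelian subgroup of index at most $b^8$ \cite[Theorem 8]{CHMN15}.
\item A finite subgroup of $\GL_n(\C)$ has an abelian normal subgroup of index $n^{O(n)}$ \cite{Col07}.
\item There is $\kappa<1$ such that $|\psi(y)|\le\kappa\psi(1)$ for every finite quasisimple group of Lie type, every nontrivial irreducible character $\psi$ and every noncentral $y$ \cite{Glu95}.
\item If $\mathcal K$ is a nontrivial conjugacy class of a nonabelian finite simple group $Y$, then every element of $Y$ is a product of $O(\log|Y|/\log|\mathcal K|)$ members of $\mathcal K$ \cite{LS01}.
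\end{enumerate}
By the classification, (F3) extends to all quasisimple groups other than the covers of $A_k$ with $k\ge50$, since only finitely many further groups are involved.

\subsection{Separated orbits}

\begin{lem}\label{lem:prim}
Let $H\le U(n)$ be finite and primitive, with $n\ge2$. There is a unit vector $p$ such that $\|hp-\omega p\|\ge n^{-C}$ for every non-scalar $h\in H$ and every $|\omega|=1$.
\end{lem}
\begin{proof}
Let $Z$ be the group of scalars in $H$, and put
\[
\rho(h)=n-|\tr\,h|=\tfrac12\min_{|\omega|=1}\|h-\omega I\|_F^2 .
\]
The triangle inequality gives $\rho([h,x])\le4\rho(h)$. We first prove the following.

\medskip\noindent\emph{Claim.} Every non-scalar $h$ has $\rho(h)\ge c$. For each $t\ge1$, at most $n^{Ct}$ cosets $hZ$ have $\rho(h)\le4t$.\medskip

By primitivity, the restriction to any normal subgroup is a multiple of one irreducible representation. In particular, abelian normal subgroups are scalar. Let $F$ be the Fitting subgroup, and let $K_1,K_2,\dots$ be the quasisimple components. The centralizer of the generalized Fitting subgroup $FK_1K_2\cdots$ is its center, which is $Z$. Fix $h$ with $\rho(h)<c_1n$, where $c_1$ is a sufficiently small constant.

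\emph{The element $h$ centralizes $F$.} If $F$ had class at least three, the penultimate nontrivial term of its lower central series would be abelian, normal and noncentral. So $[F,F]\le Z(F)=Z$. Each non-scalar $y\in F$ is therefore conjugate to a different scalar multiple of itself, and has trace zero. Suppose that $y=[h,x]\ne1$ with $x\in F$. If $y$ is non-scalar, then $\rho(y)=n$. If $y$ is scalar, then $\tr\,h=0$. Both contradict $\rho(h)<c_1n$.

\emph{The element $h$ normalizes each $K_i$.} The product of the components acts as a multiple of a tensor product of irreducible representations, of dimensions $n_i\ge2$ with $\prod n_i\le n$. Normalized traces multiply across the components. By character orthogonality, each $K_i$ has an element $x_i$ with $|\tr\,x_i|\le n/2$. If $h$ moved $K_i$, then $[h,x_i]$ would have $x_i$ as one tensor factor. This would give $\rho([h,x_i])\ge n/2$.

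Call $K_i$ \emph{large} if it is a cover of $A_{k_i}$ with $k_i\ge50$. If $h$ does not centralize $K_i$, then some commutator $[h,x]$ with $x\in K_i$ is noncentral in $K_i$. By (F3), $h$ centralizes every component that is not large.

\emph{Large components.} On a large component, $h$ induces a permutation of $k=k_i$ points. Suppose that it moves $s>0$ of them. There is $x\in K_i$ such that $y=[h,x]$ maps to a product of $j\ge s/9$ disjoint $3$-cycles:
\begin{itemize}
\item If $s<9$, let $x$ be a $3$-cycle on one moved point and two fixed points.
\item Otherwise, choose at least $s/3$ points that form a set disjoint from its image. Let $x$ be a product of $\lfloor s/9\rfloor$ disjoint $3$-cycles on these points.
\end{itemize}
The class of $y$ in $A_k$ has size at least $\frac12(k/e)^{3j}/(3^jj!)\ge k^j$.

Put $\rk(y)=\min_\omega\mathrm{rank}(y-\omega I)$. This function is subadditive, and it is invariant under conjugation and scalars. The trace bound gives $\rk(x_i)\ge n/4$. By (F4), $x_i$ is a scalar times a product of $O(k/j)$ conjugates of $y$. Hence $\rk(y)\ge cnj/k$. Since $y^3$ is scalar, distinct eigenvalues of $y$ are at distance $\sqrt3$, and so $\rho(y)\ge\frac38\rk(y)$. Every nontrivial projective representation of $A_k$ has dimension at least $k-1$, so $k\le n_i+1\le2n$. Altogether, $s\le C\rho(h)$.

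The coset $hZ$ is determined by the permutations that $h$ induces on the large components. If $h$ is non-scalar, one of them is nontrivial, and so $\rho(h)\ge c$. This bound also holds when $\rho(h)\ge c_1n$. If $4t<c_1n$, the number of cosets with $\rho\le4t$ is at most $\prod_ik_i^{Ct}\le n^{2Ct}$. If $4t\ge c_1n$, then $|H/Z|\le n^{O(n)}\le n^{O(t)}$ by (F2). This proves the claim.

Now take $p$ uniform on the unit sphere. Fix a non-scalar $h$ and $|\omega|=1$, and put $\rho=\rho(h)$ and $t=\lceil\rho/4\rceil<n$. The eigenvalues $\mu_i$ of $h$ satisfy $\sum|\mu_i-\omega|^2\ge2\rho$, and each term is at most $4$. So at least $t$ terms are at least $\rho/n\ge c/n$.

If $\|hp-\omega p\|\le2\eta$, the corresponding $t$ coordinates of $p$ all satisfy $|p_i|^2\le C\eta^2n$. Their joint density is at most $(n/\pi)^t$. So this event has probability at most $(C\eta^2n^2)^t$. Let $\omega$ range over an $\eta$-net of the circle, of size at most $7/\eta$, and sum over the cosets $hZ$. The probability that $\|hp-\omega p\|\le\eta$ for some non-scalar $h$ and some $\omega$ is at most
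\[
\sum_{t\ge1}n^{Ct}(7C\eta n^2)^t .
\]
This is less than one for a suitable $\eta=n^{-O(1)}$.
\end{proof}

From now on, $\|\cdot\|$ on matrices is the operator norm.

\begin{lem}\label{lem:disc}
Let $\Gamma\le U(n)$ be finite, with $n\ge2$, and suppose that $\|h-I\|\ge n^{-3}/4$ for all $h\ne1$. Then every irreducible representation of $\Gamma$ occurs in $P_d$ for $d\ge n^C$.
\end{lem}
\begin{proof}
Every irreducible representation is induced from a primitive one. So there is an orthogonal decomposition $\C^n=\bigoplus_jV_j$ whose blocks are permuted by $\Gamma$, and in which the stabilizer of each block acts primitively on it. Take $p_j\in V_j$ from Lemma~\ref{lem:prim}, or any unit vector if $\dim V_j=1$. Put $p=\sum_jj\,p_j$, and let $h\neq1$.

If $h$ moves a block, then $\|hp-p\|\ge1$, because the components of $p$ have distinct integer norms. If $h$ preserves all blocks and is non-scalar on one, then $\|hp-p\|\ge n^{-C}$. If $h$ is scalar on every block, then $\|hp-p\|\ge n^{-3}/4$.

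Thus the orbit of $p/\|p\|$ is regular and $\eta$-separated, with $\eta=n^{-O(1)}$. By volume, $|\Gamma|\le(3/\eta)^{2n}$. For unit vectors,
\[
\big|\tfrac12(1+\langle x,y\rangle)\big|^2\le1-\|x-y\|^2/4 .
\]
So for $d\ge n^C$ the matrix $\big((\tfrac12(1+\langle x,y\rangle))^d\big)$, indexed by the orbit, is strictly diagonally dominant. Hence $P_d$ maps onto the functions on the orbit, which form the regular representation.
\end{proof}

\subsection{Abelian subgroups of small index}

\begin{prop}\label{prop:fin}
For $d\ge n^C$, every finite $\Gamma\le\GL_n(\C)$ has an abelian subgroup of index at most $D(\Gamma,d)^9$.
\end{prop}
\begin{proof}
Assume that $n\ge2$ and that $\Gamma$ is unitary. Put $D=D(\Gamma,d)$, $\varepsilon=n^{-3}/2$, and
\[
X=\{s\in\Gamma:\|s-I\|<\varepsilon\}.
\]
The set $X$ is invariant under conjugation. Its elements commute, by the following argument of Frobenius. For $a,b\in X$, the iterated commutators $b,[a,b],[a,[a,b]],\dots$ shrink geometrically, so they reach $I$. If $a$ commutes with $b^{-1}ab$ and $\|b-I\|<1$, then $b$ preserves the eigenspaces of $a$, since it sends no nonzero vector to an orthogonal one. Backward induction gives $[a,b]=I$.

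Let $\Gamma_0$ be the centralizer of $X$ in $\Gamma$.

\paragraph{Step 1: $[\Gamma:\Gamma_0]\le D$.} Choose coordinates in which each $s\in X$ is $\mathrm{diag}(e^{i\ell_1(s)},\dots,e^{i\ell_n(s)})$, with $|\ell_j(s)|\le2\varepsilon$. By conjugation, $\Gamma$ acts linearly on $\R^X$ and permutes the set of vectors $\ell_j$. The subgroup that fixes all of them is $\Gamma_0$.

Choose $\xi\in\R^X$ whose inner products with distinct vectors $\ell_j$ are distinct. Consider the function
\[
\ba\mapsto\max_{\gamma\in\Gamma}\sum_ja_j\langle\gamma\ell_j,\xi\rangle .
\]
In each variable $a_j$ it is convex and piecewise linear with at most $n$ slopes, so it has at most $n-1$ breakpoints. By a union bound, for some $\ba\in\{1,\dots,n^2\}^n$ no coordinate is at a breakpoint. For this $\ba$, all maximizers $\gamma$ agree on every $\ell_j$, so they form one coset of $\Gamma_0$. It follows that $\theta=\sum a_j\ell_j$ has stabilizer exactly $\Gamma_0$.

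The monomial $\bx^\ba$ has degree at most $n^3$, and $s\in X$ multiplies it by $e^{i\theta(s)}$. Since $|\theta(s)|\le1$, distinct conjugates of $\theta$ give distinct characters of the abelian normal subgroup $\langle X\rangle$. An irreducible constituent of $P_d$ that contains one of these characters contains all of them. This proves Step 1.

\paragraph{Step 2: removing the elements near the identity.} Decompose $\C^n$ orthogonally into irreducible $\Gamma_0$-modules. Let $T$ be the group of unitary maps that are scalar on each summand. Let $\Gamma_1$ consist of the elements of $\Gamma_0T$ that have determinant one on each summand. Then $\Gamma_1$ is finite and $\Gamma_1T=\Gamma_0T$. The group $T$ acts by scalars on each multihomogeneous component of $P_d$. Hence $D(\Gamma_1,d)=D(\Gamma_0,d)\le D$.

Suppose that $h\in\Gamma_1$ and $\|h-I\|<\varepsilon/2$. For $y\in\Gamma_0$, the commutator $[h,y]$ lies in $\Gamma_0$ and is within $\varepsilon$ of $I$. So it lies in $X$ and is central in $\Gamma_0$. On each summand it is then a scalar of determinant one. A nontrivial root of unity of order at most $n$ is at distance at least $4/n$ from $1$, so $[h,y]=I$. Thus $h$ commutes with $\Gamma_0$, and the same reasoning gives $h=I$.

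Lemma~\ref{lem:disc} now shows that all irreducible representations of $\Gamma_1$ have dimension at most $D$. By (F1), $\Gamma_1$ has an abelian subgroup $A_1$ of index at most $D^8$. Then $A_1T\cap\Gamma_0$ is abelian and has index at most $D^8$ in $\Gamma_0$. Together with Step 1, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The reductive group $L$ fixes a point of $\C^n$, so after a translation it is linear. Let $T_0$ be a maximal torus of $L^\circ$, and let $\Gamma$ be its normalizer in $L$. Then $\Gamma^\circ=T_0$, and $\Gamma$ meets every component of $L$. By \cite[Lemme 5.11]{BS64}, $\Gamma=\Phi T_0$ for a finite subgroup $\Phi$.

Put $j=D^9$, and write $T_0[k]$ for the $k$-torsion of $T_0$. By Proposition~\ref{prop:fin}, the finite group $\Phi\,T_0[3\,j!]$ has an abelian subgroup $A$ of index at most $j$. This subgroup contains all $j!$-th powers, so it contains $T_0[3]$. Hence $A$ acts on the character lattice of $T_0$ by automorphisms of finite order that are trivial modulo $3$. By Minkowski's lemma they are trivial. So $AT_0$ is abelian, and it has index at most $j$ in $\Gamma$.

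Consequently $G_1=N\rtimes(L^\circ A)$ has index at most $j$ in $G$. An automorphism of $L^\circ$ that fixes $T_0$ pointwise is conjugation by an element of $T_0$. So for each $a\in A$ there is $t\in T_0$ such that $t^{-1}a$ centralizes $L^\circ$. This element also commutes with $A$, and it lies in the component of $a$. Thus $G_1$ is centrally connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
If both conditions hold, apply Theorem~\ref{thm:time} once for each coset. Conversely, suppose that $Q(G,d)\le\poly(n,d)$ on $\mathcal G$. By Theorem~\ref{thm:main}(i),
\[
D(G,d)\le\max\{n^2+n,\ 100\,Q(G,d)^2\}\le\poly(n,d).
\]
Fix $G$ and let $d\to\infty$. By Lemma~\ref{lem:rank}, the semisimple rank is at most the degree of this polynomial. Taking $d=\lceil n^C\rceil$ in Theorem~\ref{thm:main}(iii) gives $J(G)\le\poly(n)$.
\end{proof}

\section{Conclusion and Open Questions}

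We have shown that the cost of black-box equivalence testing is governed by the largest composition factor, and we have identified all tractable families of groups. Three questions remain.

First, we do not know whether $Q\le\poly(n,d,D)$ holds for disconnected groups of maps when the degree is below $n^C$. Theorem~\ref{thm:main}(iii) fails there, as $S_n$ with $d=3$ shows, so a different argument would be needed.

Second, for connected groups our bounds are $\sqrt D$ and $D$. The square root is essentially correct for $\Aff_n$ in large degree. Is the same true for every fixed connected group?

Third, when the semisimple rank grows, our upper bound counts only queries. A running time of $\poly(n,d,D)$ for all groups would put cubic form equivalence in polynomial time. A more accessible goal is time $d^{O(n)}$ for $\Aff_n$ with $d\ge n^2$, which would match Theorem~\ref{thm:full} up to the constant in the exponent.

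\begin{thebibliography}{BDMWW21}\small
\bibitem[AS06]{AS06} M. Agrawal and N. Saxena. Equivalence of $\F$-algebras and cubic forms. STACS 2006.
\bibitem[BDDJ26]{BDDJ26} M. Bl\"aser, P. Dutta, S. Dutta and G. Jindal. Deterministic shift equivalence testing for sparse polynomials. arXiv:2610.27168.
\bibitem[BDMWW21]{BDMWW21} P. B\"urgisser, M. L. Do\u{g}an, V. Makam, M. Walter and A. Wigderson. Polynomial time algorithms in invariant theory for torus actions. CCC 2021.
\bibitem[BRS17]{BRS17} M. Bl\"aser, B. V. R. Rao and J. Sarma. Testing polynomial equivalence by scaling matrices. FCT 2017.
\bibitem[BS64]{BS64} A. Borel and J.-P. Serre. Th\'eor\`emes de finitude en cohomologie galoisienne. Comment. Math. Helv. 39, 1964.
\bibitem[CHMN15]{CHMN15} J. P. Cossey, Z. Halasi, A. Mar\'oti and H. N. Nguyen. On a conjecture of Gluck. Math. Z. 279, 2015. arXiv:1402.0366.
\bibitem[Col07]{Col07} M. J. Collins. On Jordan's theorem for complex linear groups. J. Group Theory 10, 2007.
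\bibitem[Dew26]{Dew26} A. Dewan. Testing equivalence to the Hamiltonian cycle polynomial. arXiv:2606.26653.
\bibitem[DOS14]{DOS14} Z. Dvir, R. Oliveira and A. Shpilka. Testing equivalence of polynomials under shifts. ICALP 2014. arXiv:1401.3714.
\bibitem[Dyn52]{Dyn52} E. B. Dynkin. Semisimple subalgebras of semisimple Lie algebras. Mat. Sbornik 30, 1952.
\bibitem[FGM90]{FGM90} N. Fitchas, A. Galligo and J. Morgenstern. Precise sequential and parallel complexity bounds for quantifier elimination over algebraically closed fields. J. Pure Appl. Algebra 67, 1990.
\bibitem[Glu95]{Glu95} D. Gluck. Sharper character value estimates for groups of Lie type. J. Algebra 174, 1995.
\bibitem[GQ23]{GQ23} J. A. Grochow and Y. Qiao. On the complexity of isomorphism problems for tensors, groups, and polynomials I. SIAM J. Comput. 52, 2023.
\bibitem[Gre20]{Gre20} B. Green. On the width of transitive sets: bounds on matrix coefficients of finite groups. Duke Math. J. 169, 2020.
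\bibitem[Gri97]{Gri97} D. Grigoriev. Testing shift-equivalence of polynomials by deterministic, probabilistic and quantum machines. Theoret. Comput. Sci. 180, 1997.
\bibitem[Hei83]{Hei83} J. Heintz. Definability and fast quantifier elimination in algebraically closed fields. Theoret. Comput. Sci. 24, 1983.
\bibitem[HS80]{HS80} J. Heintz and C.-P. Schnorr. Testing polynomials which are easy to compute. STOC 1980.
\bibitem[Kay12]{Kay12} N. Kayal. Affine projections of polynomials. STOC 2012.
\bibitem[KB79]{KB79} R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. SIAM J. Comput. 8, 1979.
\bibitem[KS01]{KS01} A. Klivans and D. Spielman. Randomness efficient identity testing of multivariate polynomials. STOC 2001.
\bibitem[KT23]{KT23} J. Koll\'ar and P. H. Tiep. Symmetric powers. arXiv:2303.15596.
\bibitem[LS01]{LS01} M. W. Liebeck and A. Shalev. Diameters of finite simple groups: sharp bounds and applications. Ann. of Math. 154, 2001.
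\bibitem[Luk92]{Luk92} E. M. Luks. Computing in solvable matrix groups. FOCS 1992.
\bibitem[MVV87]{MVV87} K. Mulmuley, U. Vazirani and V. Vazirani. Matching is as easy as matrix inversion. Combinatorica 7, 1987.
\bibitem[Ser03]{Ser03} \'A. Seress. \emph{Permutation Group Algorithms}. Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
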